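\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[The bondage number of a random graph]{The Bondage Number of a Random
Graph Is Its Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The bondage number $b(G)$ is the smallest number of edges that must be removed
from a graph $G$ to raise its domination number. We determine it exactly for the
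random graph $G=G(n,p)$: with high probability
\[
  b(G)=\delta(G),
\]
and the only optimal deletions are those that isolate a vertex of minimum degree.
This holds for every $p$ with $n^{-1+\eps}\le p\le n^{-2/3}$, for most $p$ up to
$1-\eps$, and for each fixed $p$ along a set of $n$ of density one. For fixed $p$,
exceptional values of $n$ do occur. Previously only the order of magnitude was
known, and only for $p\ge n^{-1/3+\eps}$. The main step shows that the minimum
dominating sets form an approximate $6$-design as soon as there are polynomially
many of them. It does not need their number to be concentrated, and it applies in
the sparse range where two-point concentration of the domination number fails.
\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs. A set $D$ of vertices \emph{dominates} $G$ if
each vertex outside $D$ is adjacent to a member of $D$, and the least size of such
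a set is the \emph{domination number} $\gamma(G)$. A set $F$ of edges is a
\emph{bondage set} if $\gamma(G-F)>\gamma(G)$. The least size of a bondage set is
the \emph{bondage number} $b(G)$ of Fink, Jacobson, Kinch, and
Roberts~\cite{Fink}.

Much of the work on $b(G)$ compares it with the minimum degree $\delta(G)$ and the
maximum degree $\Delta(G)$. It was conjectured in~\cite{Fink} that
$b(G)\le\Delta(G)+1$. When this proved false, Teschner~\cite{Teschner} proposed
$b(G)\le\frac32\Delta(G)$. Yavari~\cite{Yavari} recently refuted Teschner's
conjecture with a cubic graph of order eighteen, and Srivastava~\cite{Srivastava}
found a planar cubic graph with bondage number five. These graphs are very
special, and they leave open how $b(G)$ is related to the degrees in a typical
graph.

Mitsche, P\'erez-Gim\'enez, and Pra{\l}at~\cite{MPP} studied this question for the
binomial random graph $G=G(n,p)$. They proved that $b(G)=\Theta(np)$ with high
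probability (whp), provided that $n^{-1/3+\eps}\le p\le1-\eps$, that $p$ varies
regularly with $n$, and that $n$ lies in a suitable set of density one. Their upper
bound $(2-p+o(1))np$ comes from an inequality of Hartnell and Rall~\cite{HR}. We
find the exact value, and we reach every polynomial average degree. Write $E_v$ for
the set of edges at a vertex $v$.

\begin{theorem}\label{thm:main}
Fix $\eps>0$ and let $G=G(n,p)$. In each of the cases below, whp
\[
  b(G)=\delta(G),
\]
and the minimum bondage sets are precisely the sets $E_v$ with
$\deg v=\delta(G)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p\in(0,1)$ is fixed, and $n\to\infty$ in a set of density one that depends
only on $p$.
\item $p$ is chosen uniformly at random from $[p_0/2,p_0]$, where
$n^{-1+\eps}\le p_0\le1-\eps$.
\item $p=p(n)$ is any function with $n^{-1+\eps}\le p\le n^{-2/3}$.
\end{enumerate}
The restriction on $n$ in \textup{(a)} is necessary: for every fixed $p$ there is
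an infinite set of $n$ along which whp $b(G)\le n^{1/2+o(1)}$.
\end{theorem}

Exceptions can only come from a shortage of minimum dominating sets. Let $X(G)$ be
the number of these sets.

\begin{theorem}\label{thm:general}
For every $\eps>0$ there is a constant $K$ such that, if
$n^{-1+\eps}\le p\le1-\eps$, then whp $G=G(n,p)$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E_v$ is a bondage set for every vertex $v$ of minimum degree, and
$b(G)=O(X(G)\log n)$.
\item If $X(G)\ge n^K$, then there is no other bondage set with at most
$\delta(G)$ edges.
\end{enumerate}
\end{theorem}

Taking $p=1/2$ in (i), almost all graphs satisfy $b(G)\le\delta(G)$, which is
stronger than both refuted conjectures. Our proof of the last assertion of
Theorem~\ref{thm:main} also shows that $X(G(n,1/2))$ oscillates between small and
large values, a point left undecided in~\cite{MPP}. We do not determine $b(G)$ when
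$X(G)<n^K$, and we do not treat $np=n^{o(1)}$.

As in~\cite{MPP}, the lower bound comes from averaging over all minimum dominating
sets. Earlier work on these sets rests on the second moment method. That method
gives two-point concentration of $\gamma(G)$ for dense graphs~\cite{WG}, for
$p\ge n^{-1/2+\eps}$~\cite{GLS}, and for $p\ge n^{-2/3+\eps}$~\cite{BWZ}. Bohman,
Warnke, and Zhu~\cite{BWZ} also showed that two-point concentration fails in general
below $n^{-2/3}$. We therefore compare counts of dominating sets with one another,
and not with their expectations. Harris's inequality shows that a typical
dominating set has few others close to it. It follows that a single edge has little
effect on the logarithm of a count. Resampling the edges at a few vertices, in the
spirit of the cavity method for spin glasses, then shows that all six-element sets
lie in nearly the same number of minimum dominating sets. A deterministic criterion
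turns this into the exact bound. A second moment is needed only for a rough
estimate of $\gamma(G)$ and for constant $p$; it is given in
Appendix~\ref{app:second}.

\section{Preliminaries}

Logarithms are natural, and $N_G(v)$ is the set of neighbors of $v$. A dominating
set $D$ of $G$ fails to dominate $G-F$ exactly when $F$ contains all edges between
$D$ and some vertex $x\notin D$; this is the bundle criterion of~\cite{Yavari}. The
first lemma gives two simple sources of bondage sets (compare~\cite{Bauer,MPP}).

\begin{lemma}\label{lem:basic}
Let $G$ be a graph with $n$ vertices and at least one edge.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v$ has a neighbor in some minimum dominating set of $G-v$, then $E_v$ is
a bondage set.
\item $b(G)\le X(G)\,\gamma(G)\Delta(G)/(n-\gamma(G))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\gamma(G)\le\gamma(G-v)=\gamma(G-E_v)-1$. For (ii), and for each
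minimum dominating set $D$, choose a vertex outside $D$ with the fewest neighbors
in $D$ and delete its edges to $D$.
\end{proof}

We use Chernoff's bounds and two other standard facts. By Harris's
inequality~\cite{Harris}, an increasing and a decreasing function of independent
random variables have nonpositive covariance. By Hoeffding's
theorem~\cite[Theorem~4]{Hoeffding}, the expectation of a convex function of a
hypergeometric variable is at most that for the corresponding binomial variable.

For a function $f$ of a graph and a pair $e$ of vertices, put
$\partial_ef=f(G+e)-f(G-e)$. For a set $R$ of pairs, $\E_R$ denotes expectation
conditional on the status of all pairs outside $R$.

\begin{lemma}\label{lem:rosenthal}
For $\ell\ge2$ there is a constant $C_\ell$ such that every function $f$ of
$G(n,p)$ and every nonempty set $R$ of pairs satisfy
\[
  \|f-\E_Rf\|_\ell\le C_\ell\bigl((p|R|)^{1/2}+|R|^{1/\ell}\bigr)
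  \max_{e\in R}\|\partial_ef\|_\ell .
\]
\end{lemma}

\begin{proof}
The Burkholder--Rosenthal inequality~\cite{Burkholder} states that martingale
differences $\xi_i$ satisfy
\[
  \Bigl\|\sum\xi_i\Bigr\|_\ell\le C_\ell\Bigl(
  \Bigl\|\sum\E[\xi_i^2\mid\text{past}]\Bigr\|_{\ell/2}^{1/2}
  +\Bigl(\sum\|\xi_i\|_\ell^\ell\Bigr)^{1/\ell}\Bigr).
\]
Reveal the pairs outside $R$, and then those of $R$ one at a time. The difference
at $e$ is $(\one_{e\in G}-p)\,\E[\partial_ef\mid\text{past}]$. Now apply the
inequalities of Minkowski and Jensen.
\end{proof}

The following deterministic criterion supplies the lower bound on $b(G)$.

\begin{lemma}[Design criterion]\label{lem:design}
There is a constant $a_0$ with the following property. Let $G$ have $n$ vertices
and minimum degree $\delta$, let $\cD$ be a nonempty family of dominating $k$-sets,
and suppose that $a=\delta k/n\ge a_0$. Suppose also that a uniformly random
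$D\in\cD$ satisfies
\begin{equation}\label{eq:design}
  \PP(J\subseteq D)=(1\pm a^{-2})\binom{k}{|J|}\Big/\binom{n}{|J|}
\end{equation}
for every set $J$ of six vertices. If $F\subseteq E(G)$, $|F|\le\delta$, and $G-F$
has no isolated vertex, then some member of $\cD$ dominates $G-F$.
\end{lemma}

\begin{proof}
Summing over supersets extends \eqref{eq:design} to all $|J|\le6$. Both $k$ and
$\delta$ are at least $a$, so they are large. Let $\deg_F$ denote degree in $F$, let
$z$ maximize $\deg_F$, and put $S=N_{G-F}(z)\ne\varnothing$. The number of edges of
$F$ not at $z$ is at most $\delta-\deg_Fz\le|S|$, and no edge of $F$ joins $z$ to
$S$. Hence some $u\in S$ has $\deg_Fu\le2$. Every $x\ne z$ has
$\deg_Fx\le(\delta+1)/2$, so we may fix a set
$S_x\subseteq N_{G-F}(x)\setminus\{u\}$ of size $\lceil\delta/3\rceil$.

Condition on $u\in D$. Then $z$ is dominated in $G-F$. If $x\ne z$ is not
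dominated in $G-F$, then $D\cap S_x=\varnothing$, and $D$ contains a vertex $y$ with
$xy\in F$. We claim that, for each ordered pair $(x,y)$ with $x\ne z$ and $xy\in F$,
\begin{equation}\label{eq:miss}
  \PP(D\cap S_x=\varnothing\mid u,y\in D)=O(a^{-2}).
\end{equation}

Note that $u,y\notin S_x$. Let $W=|D\cap S_x|$ under this conditioning, and let
$W_0$ be the same quantity for a uniformly random $k$-set containing $u$ and $y$.
Then $W_0$ is hypergeometric with mean $\nu\ge a/4$, so
$\E(W_0-\nu)^4\le\nu+3\nu^2$. For $j\le4$, the power $W^j$ is a sum of indicators of
events $J\subseteq D$ with $|J|\le4$. Thus \eqref{eq:design} gives
$\E W^j=(1\pm3a^{-2})\E W_0^j$. Consequently
\[
  \nu^4\,\PP(W=0)\le\E(W-\nu)^4
  \le\E(W_0-\nu)^4+3a^{-2}\E(W_0+\nu)^4=O(\nu^2+a^{-2}\nu^4),
\]
which proves \eqref{eq:miss}.

At most two of the pairs $(x,y)$ have $y=u$. There are at most $2\delta$ others, and
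for these $\PP(y\in D\mid u\in D)\le2k/n$. So $D$ fails to dominate $G-F$ with
conditional probability at most $O(a^{-2})(2+4a)$. This is less than one if $a_0$ is
large.
\end{proof}

\section{The random graph and its minimum dominating sets}

From now on $0<\eps\le1/2$ is fixed, $n$ is large, and
\[
  G=G(n,p),\qquad n^{-1+\eps}\le p\le1-\eps,\qquad q=1-p,\qquad d=np.
\]
Implicit constants may depend on $\eps$ and on other fixed parameters, and all
estimates are uniform in $p$. We have $p\le\log(1/q)\le p/\eps$, and whp all degrees
are $(1+o(1))d$. Let $X_k$ be the number of dominating $k$-sets, and put
\[
  \mu_k=\E X_k=\binom nk(1-q^k)^{n-k}.
\]
For $k\le n/2$ this increases with $k$. Call $k$ \emph{admissible} if
\[
  \frac{\eps^2}{4}\le\frac{nq^k}{k\log n}\le2.
\]
An admissible $k$ is at most $(\log n)/p$, and it satisfies
\begin{equation}\label{eq:adm}
\begin{gathered}
  k=\Theta\Bigl(\frac{\log n}{p}\Bigr),\qquad
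  q^k=\Theta\Bigl(\frac{\log^2n}{d}\Bigr),\qquad
  \log\frac nk\ge(\eps-o(1))\log n,\\
  \log\mu_k=k\log\frac nk-nq^k+O(k).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:first}
Let $k_0=\lceil\log d/\log(1/q)\rceil$. Then
$\log\mu_{k_0}\ge\frac\eps2k_0\log n$. If $k\le2k_0$ and $nq^k>\frac32k\log n$, then
$\mu_k=n^{-\omega(1)}$. If $k\le k_0$, $\mu_k\ge1/n$, and
$\log\mu_{k-1}\le\frac\eps4k\log n$, then
$\eps^2/2\le nq^k/(k\log n)\le3/2$.
\end{lemma}

\begin{proof}
For $k\le2k_0$ we have $(\eps-o(1))k\log n\le\log\binom nk\le k\log n$. The first
assertion follows because $nq^{k_0}\le1/p=o(k_0)$. In the second,
$\log\mu_k\le-nq^k/4$ and $nq^k\ge\max\{k\log n,n\eps^k\}=\omega(\log n)$. This gives
the upper bound in the third assertion, and hence $q^{k-1}=o(1)$. The hypothesis on
$\mu_{k-1}$ then gives $nq^{k-1}\ge\frac\eps2k\log n$, and $q\ge\eps$.
\end{proof}

The next proposition is proved in Appendix~\ref{app:second}.

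\begin{proposition}\label{prop:location}
Fix $\xi>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Whp $k=\gamma(G)$ satisfies $\eps^2/3\le nq^k/(k\log n)\le3/2$ and
$X(G)\ge\mu_k\exp(-\xi k\log n)$. If $p=o(1)$, then whp also
$\mu_k\le\exp(\xi k\log n)$.
\item If $p$ is bounded away from zero, $k$ is admissible, and $\mu_k\to\infty$, then
whp $X_k\ge\mu_k/2$.
\end{enumerate}
\end{proposition}

We now bound the number of dominating sets close to a typical one. The count is
divided by the actual number of dominating sets, which may be far from its mean.

\begin{lemma}[Separation]\label{lem:separation}
Let $H$ be $G$, or $G-x$ for a fixed vertex $x$. Let $k$ be admissible, let
$J\subseteq V(H)$, and let $\cF$ be the family of dominating $k$-sets of $H$ that
contain $J$. Put
\[
  C_t=\frac{|\{(D,D')\in\cF^2:|D\setminus D'|=t\}|}{|\cF|},
\]
with $C_t=0$ if $\cF$ is empty. There is an event $\cE$ of probability
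$1-n^{-\omega(1)}$, determined by $H$, such that
\begin{equation}\label{eq:C1}
  \E[\one_\cE C_1]\le\exp(-\Omega(\log^2n))
\end{equation}
and, for each fixed $\eta\in(0,1)$,
\begin{equation}\label{eq:Ct}
  \sum_{1\le t\le(1-\eta)k}\E[\one_\cE C_t]
  \le1+\mu_k\exp\bigl(-\tfrac13\eta\eps k\log n\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=1/\log n$ and $h_t=n(1-q^t)$. For $1\le t\le k$ we have
$h_t\ge\frac12\min\{n,td\}\ge tn^{\eps/2}$. Let $\cE$ be the event that, for all such
$t$, every $t$-set $T$ has at least $(1-\rho)h_t$ neighbors outside $T$. Chernoff's
bound and a union bound give $\PP(\cE)=1-n^{-\omega(1)}$.

Fix $k$-sets $D,D'\supseteq J$, and let $T=D\setminus D'$ have size $t\ge1$. Reveal
the pairs between $T$ and $V(H)\setminus D$, and let $W$ be the set of vertices
outside $D$ with a neighbor in $T$. Next reveal the pairs between $D\setminus T$ and
$V(H)\setminus(D\cup W)$. It is now decided whether $D\in\cF$. The other pairs are
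still independent, and we define an increasing event $Q$ in terms of them.

If $|W\setminus D'|\ge(1-3\rho)h_t$, let $Q$ be the event that every vertex of
$W\setminus D'$ has a neighbor in $D'$. None of the pairs involved has been
revealed, so $Q$ has conditional probability $(1-q^k)^{|W\setminus D'|}$. Otherwise
$|W|<(1-3\rho)h_t+t\le(1-2\rho)h_t$, and we let $Q$ be the event that at least
$\rho h_t$ vertices of $D\setminus T$ have a neighbor in $T$. Its conditional
probability is at most $(3k/(\rho n))^{\rho h_t}\le\exp(-\rho h_t)$. In both cases
$\cE\cap\{D'\in\cF\}\subseteq Q$, and $Q$ has conditional probability at most
$\exp(-(1-3\rho)q^kh_t)$.

When $D\in\cF$, the quantity $1/|\cF|$ is a decreasing function of the unrevealed
pairs. Harris's inequality therefore gives
\[
  \E\frac{\one_\cE\one_{D\in\cF}\one_{D'\in\cF}}{|\cF|}
  \le\exp\bigl(-(1-3\rho)q^kh_t\bigr)\,\E\frac{\one_{D\in\cF}}{|\cF|}.
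\]
The expectations on the right sum to at most one over $D$. Hence
\begin{equation}\label{eq:key}
  \E[\one_\cE C_t]\le\binom kt\binom nt
  \exp\bigl(-(1-3\rho)\,nq^k(1-q^t)\bigr).
\end{equation}

Suppose that $t\le\eps^2k/64$. The binomial coefficients have product at most
$n^{2t}$, and
\[
  (1-3\rho)\,nq^k(1-q^t)\ge\frac{\eps^2}{16}\min\{k,pkt\}\log n .
\]
The right side is at least $4t\log n$, and it is also $\Omega(\log^2n)$. So
\eqref{eq:key} is at most $\exp(-\Omega(\log^2n))$, which proves \eqref{eq:C1}. If
$\eps^2k/64<t\le(1-\eta)k$, then $q^t=n^{-\Omega(1)}$. By \eqref{eq:adm}, the
logarithm of \eqref{eq:key} is then at most
\[
  (1-\eta)k\log\frac nk-nq^k+O(k)=\log\mu_k-\eta k\log\frac nk+O(k).
\]
Summing over $t$ gives \eqref{eq:Ct}.
\end{proof}

For the rest of this section and the next, put
\[
  \ell=\Bigl\lceil\frac{200}{\eps}\Bigr\rceil,\qquad
  m=\Bigl\lceil\frac{10\ell}{\eps}\Bigr\rceil,\qquad
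  \eta=\frac1{10m},
\]
and $\tau_k=n^m+\mu_k\exp(-\tfrac14\eta\eps k\log n)$. Given $k$, let $Z_J$ be the
number of dominating $k$-sets of $G$ that contain $J$.

\begin{lemma}\label{lem:edge}
Let $k$ be admissible and $\tau\ge\tau_k$. For every set $J$ and every pair $e$,
\[
  \PP\bigl(\partial_e\log(Z_J+\tau)>d^{-2/3}\bigr)=O(n^{-2\ell}).
\]
\end{lemma}

\begin{proof}
Write $e=xy$. If a set containing $J$ dominates $G+e$ but not $G-e$, then it omits
one end of $e$, and that end has no neighbor in it in $G-e$. Suppose that
$x\notin J$. Let $\cF$ be the family in Lemma~\ref{lem:separation} for $H=G-x$, and
let $M_x$ count the members of $\cF$ in which $x$ has no neighbor in $G-e$. Put
$\phi_x=M_x/(|\cF|+\tau)$. Since $Z_J(G-e)\ge|\cF|-M_x$, we have
$M_x/(Z_J(G-e)+\tau)\le\phi_x/(1-\phi_x)$. Put $\phi_x=0$ if $x\in J$, and define
$\phi_y$ in the same way. Then
\begin{equation}\label{eq:gradient}
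  \partial_e\log(Z_J+\tau)\le\frac{\phi_x}{1-\phi_x}+\frac{\phi_y}{1-\phi_y}.
\end{equation}

The edges at $x$ are independent of $H$. So sets $D_1,\dots,D_m\in\cF$ are all
counted by $M_x$ with conditional probability at most
$q^{|D_1\cup\dots\cup D_m|-1}$. If every two of them share fewer than $\eta k$
vertices, this is at most $q^{0.9mk}$. The number of other $m$-tuples is at most
$m^2|\cF|^{m-1}(1+C)$, where $C=\sum_{1\le t\le(1-\eta)k}C_t$. Therefore
\[
  \E[\phi_x^m\mid H]\le q^{0.9mk}+m^2(1+C)/\tau .
\]
We use this on $\cE$, and $\phi_x\le1$ elsewhere. By \eqref{eq:Ct} and the choice of
$\tau_k$,
\[
  \E\phi_x^m\le q^{0.9mk}+O(n^{-m})=O(d^{-0.89m}).
\]
Markov's inequality gives
$\PP(\phi_x>\frac14d^{-2/3})=O(d^{-m/5})=O(n^{-2\ell})$. The same holds for
$\phi_y$, and \eqref{eq:gradient} completes the proof.
\end{proof}

\begin{proposition}[Approximate design]\label{prop:design}
Put $K=m+7$. Whp, if $X(G)\ge n^K$, then every set of six vertices is contained in
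\[
  \bigl(1+O(d^{-1/12})\bigr)\,X(G)\binom{\gamma(G)}{6}\Big/\binom n6
\]
minimum dominating sets.
\end{proposition}

\begin{proof}
Fix an admissible $k$ and six-element sets $J,J'$. Put $g_J=\log(Z_J+\tau_k)$. We
always have $0\le\partial_eg_J\le n$, so Lemma~\ref{lem:edge} gives
$\|\partial_eg_J\|_\ell=O(d^{-2/3})$. Let $R$ be the set of the at most $12n$ pairs
that meet $J\cup J'$. By Lemma~\ref{lem:rosenthal},
\[
  \|g_J-\E_Rg_J\|_\ell=O\bigl((d^{1/2}+n^{1/\ell})d^{-2/3}\bigr)=O(d^{-1/6}),
\]
and likewise for $J'$. A permutation of $J\cup J'$ taking $J$ to $J'$ fixes all pairs
outside $R$. Hence $\E_Rg_J=\E_Rg_{J'}$, and
\[
  \PP\bigl(|g_J-g_{J'}|>d^{-1/12}\bigr)=O(d^{-\ell/12})=O(n^{-16}).
\]
Thus whp $|g_J-g_{J'}|\le d^{-1/12}$ for all admissible $k$ and all $J,J'$
simultaneously.

Now take $k=\gamma(G)$, and apply Proposition~\ref{prop:location}(i) with
$\xi=\eta\eps/8$. Whp $k$ is admissible, and $X(G)\ge n^K$ implies
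$X(G)\ge n^6\tau_k$. The average $\bar Z=X(G)\binom k6/\binom n6$ of the numbers
$Z_J$ is then at least $\tau_k$. Since
$Z_J+\tau_k=(1+O(d^{-1/12}))(\bar Z+\tau_k)$ for every $J$, the result follows.
\end{proof}

It remains to show that there are usually many minimum dominating sets. For two of
the three cases we use the random deletion of edges, which was applied to prove
non-concentration of $\gamma(G)$ in~\cite{GLS}; see also~\cite{BWZ}.

\begin{proposition}\label{prop:many}
For any fixed $K$, whp $X(G)\ge n^K$ in each of the cases \textup{(a)},
\textup{(b)}, \textup{(c)} of Theorem~\ref{thm:main}. In \textup{(a)}, the set of
$n$ may depend on $K$.
\end{proposition}

\begin{proof}
We decrease $\eps$ if necessary, so that every density used below lies in our range.

\emph{Case} (a). Let $k$ be least with $\mu_k>1/n$. By Lemma~\ref{lem:first}, $k$ is
admissible. If $\mu_k\ge2n^K$, then whp $X_{k-1}=0$ and, by
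Proposition~\ref{prop:location}(ii), $X_k\ge n^K$. It suffices to show that only
$O(N/\log N)$ integers $n\in[N,2N]$ have $1/n<\mu_k<2n^K$. On this interval
$q^k=\Theta(\log^2N/N)$, so only $O(1)$ values of $k$ occur. For each of them,
increasing $n$ by one multiplies $\mu_k$ by
\[
  \frac{n+1}{n+1-k}(1-q^k)=\exp\bigl(-\Omega(\log^2N/N)\bigr).
\]
The required bound follows.

\emph{A deletion estimate.} For admissible $k$, the number of vertices outside a
given $k$-set with exactly one neighbor in it is binomial with mean
$(n-k)kpq^{k-1}=\Theta(k\log^2n)$. There are at most $n^k$ such sets. By Chernoff's
bound, with probability $1-n^{-\omega(1)}$,
\begin{equation}\label{eq:private}
\parbox{0.82\textwidth}{for every admissible $k$, each dominating $k$-set $D$ has
$\Theta(k\log^2n)$ edges $e$ such that $D$ does not dominate $G-e$.}
\end{equation}
Obtain $G'$ from $G$ by deleting each edge independently with probability
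$\sigma=\Theta(p/\log^{3/2}n)$, so that $G'$ is distributed as $G(n,(1-\sigma)p)$. If
\eqref{eq:private} holds and $\gamma(G)$ is admissible, then each minimum dominating
set of $G$ dominates $G'$ with probability at most $\exp(-\Omega(\log^{3/2}n))$.
Hence
\begin{equation}\label{eq:drop}
  \PP\bigl(X(G)<n^K\text{ and }\gamma(G')=\gamma(G)\bigr)=o(1).
\end{equation}

\emph{Case} (b). Take $\sigma=p_0/\log^{3/2}n$, and let $\Phi(p)$ be the expectation
of $\min\{\gamma(G(n,p)),3(\log n)/p_0\}$. For $p\in[p_0/2,p_0]$, whp
$\gamma(G)\le2(\log n)/p_0$. So \eqref{eq:drop} gives
\[
  \PP(X(G)<n^K)\le\Phi((1-\sigma)p)-\Phi(p)+o(1).
\]
Integrate over $[p_0/2,p_0]$ against $dp/p$. The difference telescopes, and its
integral is $O(\sigma\max\Phi)=O(\log^{-1/2}n)$. This proves case (b).

\emph{Case} (c). Put $\sigma=p/\log^{3/2}n$, $s=\lfloor\sqrt{\log n}\rfloor$, and
$p_i=(1-\sigma)^ip$. Let $G=G_0\supseteq G_1\supseteq\dots\supseteq G_s$ arise by
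repeating the deletion. Since $p-p_s\le p^2/\log n$, the total variation distance
between the laws of $G_i$ and $G$ is
\begin{equation}\label{eq:tv}
  O\bigl(n(p-p_s)/\sqrt p\bigr)=O\bigl(np^{3/2}/\log n\bigr)=o(1).
\end{equation}
Let $I$ be the set of $k$ that, at every density in $[p_s,p]$, are admissible and
satisfy $\mu_k\le\exp(\frac14\eta\eps k\log n)$. Over this range $q^k$ changes by a
factor $1+o(1)$ when $k\le(\log n)/p$, and $\mu_k$ increases with the density. So whp
$\gamma(G)\in I$, by Proposition~\ref{prop:location}(i). Define
\[
  \Gamma(G)=|\{k\in I:k\ge\gamma(G)\}|.
\]
We claim that
\begin{equation}\label{eq:slow}
  \E\Gamma(G_0)-\E\Gamma(G_s)=O(1).
\end{equation}
Granting this, \eqref{eq:drop} and \eqref{eq:tv} give
\[
  \PP(X(G)<n^K)\le\E\Gamma(G_i)-\E\Gamma(G_{i+1})+o(1)\qquad(0\le i<s).
\]
Averaging over $i$ yields $\PP(X(G)<n^K)=O(1/s)+o(1)$, as required.

To prove \eqref{eq:slow}, we replace $\Gamma$ by a smoother function. Let
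$\tau=2n^m$, which is at least $\tau_k$ for $k\in I$. Let $L=c\log^2n$ for a small
constant $c>0$, and put
\[
  \psi=\sum_{k\in I}\min\Bigl\{1,\frac1L\log\Bigl(1+\frac{X_k}{\tau}\Bigr)\Bigr\}.
\]
At any density $p'\in[p_s,p]$, the following three statements hold with probability
$1-O(n^{-4})$. First, \eqref{eq:private} holds. Second,
$\partial_e\log(X_k+\tau)\le1$ for all $e$ and all $k\in I$, by
Lemma~\ref{lem:edge} with $J=\varnothing$. Third, $X_k\ge\tau\exp(L+1)$ for all
$k\in I$ with $k>\gamma$. Indeed, adding single vertices to a dominating $(k-1)$-set
shows that $C_1\ge1/X_k$, so the third statement follows from \eqref{eq:C1} and
Markov's inequality if $c$ is small.

On this event, the terms of $\psi$ with $k<\gamma$ equal $0$ and those with
$k>\gamma$ equal $1$, both before and after the deletion of any one edge. Thus
$|\psi-\Gamma|\le1$, and only $k=\gamma$ can contribute to $\partial_e\psi$ for an
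edge $e$ of the graph. For this $k$, if it lies in $I$, the first two statements give
\[
  \sum_{e\text{ an edge}}\partial_e\psi
  \le\frac3L\sum_{e\text{ an edge}}\frac{\partial_eX_k}{X_k+\tau}
  =O\Bigl(\frac{k\log^2n}{L}\Bigr)=O\Bigl(\frac{\log n}{p}\Bigr).
\]
Outside the event the sum is at most $n^3$. The Margulis--Russo formula now gives
\[
  \frac{d}{dp'}\E\psi=\frac1{p'}\,\E\sum_{e\text{ an edge}}\partial_e\psi
  =O\Bigl(\frac{\log n}{p^2}\Bigr).
\]
As $p-p_s\le p^2/\log n$, the expectation of $\psi$ changes by $O(1)$ over
$[p_s,p]$. This proves \eqref{eq:slow}.
\end{proof}

\section{The bondage number}

We begin with the upper bound.

\begin{proposition}\label{prop:upper}
Whp $E_v$ is a bondage set for every vertex $v$ of minimum degree.
\end{proposition}

\begin{proof}
Fix $v$ and put $H=G-v$. Let $A_v$ be the event $d/2\le\deg v\le\delta(H)+1$. It
holds whenever $v$ has minimum degree and $\delta(G)\ge d/2$. The degree of $v$ is
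binomial and independent of $H$, and $\PP(\deg v=t)=O(\PP(\deg v=t-2))$ for
$t\ge d/2$. Therefore
\[
  \PP(A_v)=O\bigl(\PP(\deg v\le\delta(H)-1)\bigr)=O(1/n),
\]
because the last event makes $v$ the unique vertex of minimum degree.

By Proposition~\ref{prop:location} and \eqref{eq:adm}, there is a constant $c>0$
such that whp $\gamma(G-v)\ge\gamma(G)-1\ge c(\log n)/p$ for all $v$. Condition on
such a graph $H$, and on $\deg v=t\ge d/2$. Then $N_G(v)$ is a uniformly random
$t$-set. It misses a fixed minimum dominating set of $H$ with probability at most
$\exp(-t\gamma(H)/n)\le n^{-c/2}$. By Lemma~\ref{lem:basic}(i), the probability that
$A_v$ holds, $\gamma(H)\ge c(\log n)/p$, and $E_v$ is not a bondage set is
$O(n^{-1-c/2})$. Now sum over $v$.
\end{proof}

The matching lower bound comes from the design criterion.

\begin{proposition}\label{prop:lower}
Let $K=m+7$. Whp, if $X(G)\ge n^K$, then every bondage set with at most $\delta(G)$
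edges equals $E_v$ for a vertex $v$ of minimum degree.
\end{proposition}

\begin{proof}
Let $\cD$ be the family of minimum dominating sets. Whp
$a=\delta(G)\gamma(G)/n=\Theta(\log n)$. Since $d^{-1/12}=o(a^{-2})$,
Proposition~\ref{prop:design} gives \eqref{eq:design}. By Lemma~\ref{lem:design}, a
bondage set $F$ with $|F|\le\delta(G)$ must isolate a vertex $v$. This forces
$F=E_v$ and $\deg v=\delta(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Whp $\gamma(G)\Delta(G)/(n-\gamma(G))=O(\log n)$. Part (i) thus follows from
Proposition~\ref{prop:upper} and Lemma~\ref{lem:basic}(ii). Part (ii) is
Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cases (a), (b), and (c) follow from Theorem~\ref{thm:general} and
Proposition~\ref{prop:many}.

For the last assertion, fix $p$. For each large $k$, let $n$ be the largest integer
for which $\mu_k\ge\sqrt n$. It exists and is at least $2k$, because the inequality
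holds at $n=2k$ and $\mu_k\to0$ as $n\to\infty$. Increasing $n$ by one multiplies
$\mu_k$ by at least $1-q^k$, so $\sqrt n\le\mu_k\le3\sqrt n$. Since $\mu_j$ increases
for $j\le n/2$, Lemma~\ref{lem:first} shows that $k\le k_0$ and that $k$ is
admissible. By Proposition~\ref{prop:location}(ii), whp $\gamma(G)\le k$. Markov's
inequality then gives $X(G)\le\sum_{j\le k}X_j\le n^{1/2+o(1)}$ whp, and
Theorem~\ref{thm:general}(i) gives $b(G)\le n^{1/2+o(1)}$.
\end{proof}

\appendix

\section{The second moment}\label{app:second}

We prove Proposition~\ref{prop:location}. The overlap computation is of the kind
used in~\cite{WG,GLS,BWZ}. Combining a weak second moment bound with a concentration
inequality is an idea of Frieze~\cite{Frieze}.

Let $k$ be admissible, and fix $0<\beta\le\eps/12$. Suppose that two $k$-sets share
$s$ vertices. A vertex outside both has a neighbor in each with probability
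$1-2q^k+q^{2k-s}$. So the probability that both sets dominate a given collection of
such vertices exceeds the product of the two separate probabilities by a factor of at
most
\[
  w(s)=\exp\bigl(2nq^{2k}(q^{-s}-1)\bigr).
\]
Let $B$ be a set of at least $n/\log^3n$ vertices, and let $s$ be the overlap of two
independent uniformly random $k$-subsets of $B$. We claim that
\begin{equation}\label{eq:overlap}
  \E\bigl[w(s)\one_{s\le(1-\beta)k}\bigr]\le\exp(\Xi)+o(1),
  \qquad\text{where}\quad\Xi=\frac{n^{\beta+o(1)}}{n^2p^3}.
\end{equation}
If $s\le\beta k$, then $w(s)\le\exp(\theta s)$, where
\[
  \theta=2nq^{(2-\beta)k}\log(1/q)=O(n^\beta\log^4n/d)=o(1).
\]
Hoeffding's theorem gives $\E\exp(\theta s)\le\exp(2\theta k^2/|B|)\le\exp(\Xi)$. If
$\beta k<s\le(1-\beta)k$, then $\log w(s)\le2nq^{(1+\beta)k}=o(k)$, while
$\PP(s>\beta k)\le2^k(k/|B|)^{\beta k}=\exp(-\Omega(k\log n))$. This proves
\eqref{eq:overlap}.

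\begin{proof}[Proof of Proposition~\ref{prop:location}\textup{(ii)}]
Take $B=V(G)$. Here $\Xi=o(1)$ and $kq^k=o(1)$. For each pair of sets we consider
only $n-2k$ vertices outside both. By \eqref{eq:overlap}, pairs with
$s\le(1-\beta)k$ contribute at most $(1+o(1))\mu_k^2$ to $\E X_k^2$.

For a given $D$, at most $n^{2\beta k}$ sets $D'\ne D$ have $s>(1-\beta)k$.
Conditional on $D$ dominating, the vertices outside $D\cup D'$ independently have no
neighbor in $D'$, each with probability at least $pq^k$. So these pairs contribute at
most $\mu_kn^{2\beta k}\exp(-pnq^k/2)$, which is $o(\mu_k)$ if $\beta$ is small. The
pairs with $D=D'$ contribute $\mu_k$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:location}\textup{(i)}]
Put $\xi'=\min\{\xi,\eps\}/4$, and let $k\ge1$ be least with
$\log\mu_k\ge\xi'k\log n$. By Lemma~\ref{lem:first}, $k\le k_0$ and
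$\eps^2/2\le nq^k/(k\log n)\le3/2$. We first show that whp
\begin{equation}\label{eq:gamma-upper}
  \gamma(G)\le k+o(1/p).
\end{equation}

Fix a set $B$ of $\lceil n/\log^3n\rceil$ vertices. Let $Y$ count the $k$-subsets of
$B$ that dominate $V(G)\setminus B$. Then
$\log\E Y\ge\log\mu_k-O(k\log\log n)$. Take $\beta=\xi'/3$. Pairs with
$s>(1-\beta)k$ contribute at most $n^{2\beta k}\E Y=o((\E Y)^2)$ to $\E Y^2$. Hence
\eqref{eq:overlap} gives $\PP(Y>0)\ge1/(\exp(\Xi)+o(1))$.

Let $U$ be the least number of vertices of $V(G)\setminus B$ left undominated by a
$k$-subset of $B$. If $p\ge n^{-0.6}$, then $\Xi=o(1)$, and whp $U=0$. Suppose that
$p<n^{-0.6}$. The neighborhoods in $B$ of the vertices outside $B$ are independent,
and changing one of them changes $U$ by at most one. The bounded differences
inequality~\cite{McDiarmid} therefore bounds each of $\PP(U\le\E U-t)$ and
$\PP(U\ge\E U+t)$ by $\exp(-2t^2/n)$. Taking $t=\E U$ gives
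$\E U\le\sqrt{n(\Xi+1)}$, so whp
\[
  U\le\sqrt{n(\Xi+1)}+\sqrt{n\log n}=o(1/p).
\]
Here we used $p^2n\Xi=n^{\beta+o(1)}/d=o(1)$.

A $k$-set attaining $U$ can be chosen without revealing the pairs inside $B$. The
expected number of vertices of $B$ that it leaves undominated is at most
$|B|q^k=O(1/(p\log n))$. Adding all undominated vertices to it proves
\eqref{eq:gamma-upper}.

Write $\gamma=\gamma(G)$. The bound $nq^\gamma/(\gamma\log n)\ge\eps^2/3$ follows from
\eqref{eq:gamma-upper}. The upper bound $3/2$ follows from Lemma~\ref{lem:first} and
Markov's inequality.

If $\gamma<k$, then $\log\mu_\gamma<\xi'\gamma\log n$. If $\gamma\ge k$, then the
expansion in \eqref{eq:adm}, which is also valid at $k-1$, and
\eqref{eq:gamma-upper} give
\[
  \log\mu_\gamma\le\log\mu_{k-1}+(O(p)+o(1))\,k\log n .
\]
So there is a constant $p_*>0$ such that whp $\log\mu_\gamma\le\xi\gamma\log n$
whenever $p\le p_*$ or $\gamma<k$. In these cases the remaining assertions hold,
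since $X(G)\ge1$. Finally, if $p>p_*$, then whp $X_k\ge\mu_k/2$ by part (ii). Thus
either $\gamma<k$, or $\gamma=k$ and $X(G)\ge\mu_\gamma/2$.
\end{proof}

\end{document}
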